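\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,enumerate,amsthm}
\usepackage[colorlinks, breaklinks]{hyperref}
\hypersetup{linkcolor=black,citecolor=blue,urlcolor=black}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}

\title{A Short Proof of a Linear Stillman Bound for Height 3 Quadratic Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greif, Mantero, and McCullough recently showed that a height $3$ ideal $I$ generated by $n$ quadrics in a polynomial ring $S$ satisfies $\pd_S(S/I)\le\max\{3n+1,4n-10\}$. We give a short proof of their theorem from classical tools. It yields the stronger bound $3n+1$, which is within $7$ of the optimal bound for every $n$.
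\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is an effective form of the following problem.

\begin{qst}[{Stillman \cite[Problem 15.8]{PS09}}]
Let $I$ be generated by $n$ forms of degree at most $d$ in a polynomial ring $S$ over a field. Can $\pd_S(S/I)$ be bounded in terms of $n$ and $d$ alone?
\end{qst}

\noindent The answer is yes, by work of Ananyan and Hochster \cite{AH1}; see \cite{ESS,DLL} for other proofs and \cite{CLM25} for explicit, very large bounds. For quadrics there is a precise prediction.

\begin{conj}[{Ananyan and Hochster \cite[Conjecture 11.4]{AH2}}]\label{conj}
If $I\subseteq S$ has height $h$ and is generated by $n$ quadrics, then $\pd_S(S/I)\le h(n-h+1)$.
\end{conj}

\noindent McCullough's examples \cite{M1} attain this value, which is $3n-6$ when $h=3$. Table~\ref{table} lists the proved bounds most relevant here.

\begin{table}[htb]
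\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $h$ & Bound & Reference\\ \hline
any & any & $2^{n+1}(n-2)+4$ & \cite[Theorem 1.11]{AH2}\\ \hline
$4$ & any & $6$ & \cite[Theorem 1.3]{HMMS18}\\ \hline
any & $2$ & $2n-2$ & \cite[Theorem 3.5]{HMMS13}\\ \hline
any & $3$ & $\max\{3n+1,4n-10\}$ & \cite[Theorem 4.1]{GMM}\\ \hline
any & $3$ & $3n+1$ & Theorem~\ref{main}\\ \hline
\end{tabular}
\end{center}
\caption{Bounds on $\pd_S(S/I)$ when $n$ quadrics generate an ideal $I$ of height $h$}\label{table}
\end{table}

Our aim is a simpler proof of the height $3$ theorem of Greif, Mantero, and McCullough \cite{GMM}. The argument makes the term $4n-10$ unnecessary: Theorem~\ref{main} states that, over any field,
\[\pd_S(S/I)\le 3n+1.\]

As in \cite{HMMS13,GMM}, we argue according to the type of a height $3$ prime containing $I$. The hard case is a prime $(x,y,q)$, with $x,y$ linear and $q$ a quadric. In \cite{GMM} it is treated through a long inductive study of the associated primes of ideals of quadrics in $(x,y)$, together with the height $2$ theorem. We replace both by one substitution, the Segre parametrization $a_i=uw_i$, $b_i=vw_i$. It collapses a sum $\sum_i(a_ic_i+b_id_i)$ of any length to two terms $uF+vG$, after which flatness provides a nonzerodivisor. We also treat all primes of multiplicity at least $5$ together, by looking at another component of a complete intersection. So we do not need the classification of varieties of almost minimal degree \cite{BS06}, the multiplicity bound of \cite{HMMS15}, the theorem on four quadrics \cite{HMMS18}, or the theory of residual intersections, all of which enter \cite{GMM}. For the easy cases we keep the arguments of \cite{GMM}; they are credited and given in full.

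Section~\ref{SecBack} recalls four known facts. Section~\ref{SecBounds} bounds the projective dimension according to the number of linear forms in a minimal prime, and Section~\ref{SecMain} completes the proof.

\section{Background}\label{SecBack}

Let $S$ be a standard graded polynomial ring over a field $\kk$, and let $e(-)$ denote multiplicity. We say that an ideal \emph{can be written in $t$ variables} if it is extended from a subalgebra $T$ generated by at most $t$ linear forms. Since $S$ is a polynomial ring over $T$, the minimal primes of such an ideal, and their intersections, are also extended from $T$.

\begin{prop}[{cf.\ \cite[Lemma 3.3]{AH0}}]\label{flat}
Let $B$ be a polynomial ring over $\kk$ whose variables have positive degrees, and let $g_1,\dots,g_t$ be a homogeneous regular sequence in $B$. Then $B$ is free over the polynomial ring $\kk[g_1,\dots,g_t]$. Hence $\pd_B(B/J)\le t$ for every ideal $J$ extended from this subring.
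\end{prop}

\noindent Indeed, the $g_i$ extend to a homogeneous system of parameters, and $B$ is Cohen--Macaulay.

The only classification we use is that of Del Pezzo and Bertini.

\begin{thm}[{\cite[Proposition 0 and Theorem 1]{EH}}]\label{mindeg}
Let $\kk$ be algebraically closed, and let $\p\subseteq S$ be a graded prime of height $h$ with $\p_1=0$. Then $e(S/\p)\ge h+1$. If equality holds and $h\ge2$, then $\p$ is generated by the $2\times2$ minors of a matrix of linear forms that is either of size $2\times(h+1)$, or symmetric of size $3\times 3$. In particular, $\p$ can then be written in $2h+2$ variables.
\end{thm}

\begin{lem}\label{other}
Let $C\subseteq S$ be an unmixed graded ideal, and let $\p\neq C$ be a minimal prime of $C$ with $2e(S/\p)>e(S/C)$. Then $C$ has a minimal prime $\q$ with $e(S/\q)\le e(S/C)-e(S/\p)$.
\end{lem}

\begin{proof}
The associativity formula reads $e(S/C)=\sum_\q e(S/\q)\operatorname{length}(S_\q/C_\q)$, summed over the minimal primes of $C$. It forces the $\p$-primary component of $C$ to be $\p$. As $C\ne\p$ is unmixed, the sum has another term.
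\end{proof}

The last fact concerns the product of a generic matrix and a generic vector. It is a special case of results in \cite{DS,Huneke83,HU88}, but a direct proof is quick.

\begin{lem}\label{generic}
Let $x_j$ and $a_{ij}$, for $1\le i\le m$ and $1\le j\le h$, be distinct variables of $S$. Put $g_i=\sum_j a_{ij}x_j$ and $J=(g_1,\dots,g_m)$. Then the map $(x_1,\dots,x_h)/J\to (S/J)_{x_h}$ is injective, and $J$ is radical.
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on $g_1,\dots,g_m$. Once $x_h$ is inverted, the $g_i$ can replace the variables $a_{ih}$. So $(S/J)_{x_h}$ is a domain, and $H_i(K)_{x_h}=0$ for $i\ge1$.

Give the $x_j$ degree $1$ and all other variables degree $0$, so that $K_i$ is generated in degree $i$. We show by induction on $h$ that $x_h$ acts injectively on $H_i(K)_{>i}$ for all $i\ge0$. For $i\geq 1$ this forces $H_i(K)_{>i}=0$. Let $d>i$ and consider the exact sequence
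\[H_{i+1}(K/x_hK)_{d+1}\longrightarrow H_i(K)_d\xrightarrow{\ x_h\ }H_i(K)_{d+1}.\]
The left term vanishes: by induction if $h>1$, and because $(K/x_hK)_{i+1}$ is concentrated in degree $i+1$ if $h=1$. This completes the induction. The case $i=0$ is the first assertion. The nilradical of $S/J$ lies in $(x_1,\dots,x_h)/J$, which embeds in a domain, so it is zero.
\end{proof}

\section{Bounds Based on the Linear Forms in a Minimal Prime}\label{SecBounds}

In this section $\kk$ is algebraically closed, and $I=(f_1,\dots,f_n)$ is an ideal of height $3$ generated by quadrics. By \emph{changing generators} we mean applying an invertible scalar matrix to the $f_i$. The count in part (ii) below comes from \cite[Lemmas 3.5 and 3.6]{GMM}.

\begin{lem}\label{types}
Let $\p\supseteq I$ be a prime of height $3$, and put $s=\dim_\kk\p_1$. Then $e(S/\p)\le2^{3-s}$.
\begin{enumerate}[(i)]
\item If equality holds, then after changing generators, $f_1,\dots,f_{n-3+s}\in(\p_1)$.
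\item If the inequality is strict and $e(S/\p)\le4$, then $I$ can be written in $n+7$ variables.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $I+(\p_1)$ has height $3$. So, after changing generators, $\p_1$ and the last $3-s$ of the $f_i$ generate a complete intersection $Q\subseteq\p$ of height $3$ and multiplicity $2^{3-s}$. This gives the inequality. If equality holds, then $Q=\p$ by Lemma~\ref{other}, and we obtain (i) by subtracting scalar combinations of the last $3-s$ generators from the others.

For (ii), apply Theorem~\ref{mindeg} to $\p/(\p_1)$. It gives $4-s\le e(S/\p)<2^{3-s}$, so $(s,e(S/\p))$ is $(0,4)$ or $(1,3)$, and the equality case of that theorem applies. If $s=0$, all quadrics of $\p$ lie in a subalgebra generated by $8$ linear forms. If $\p_1=\kk x$, then $f_i=a_ix+g_i$ with $a_i\in S_1$ and all $g_i$ in a subalgebra generated by $6$ linear forms.
\end{proof}

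We now examine case (i) for $s=1$, $3$, and $2$, in that order. The first argument is taken from \cite[Lemma 3.6]{GMM}, and the second shortens \cite[Lemma 3.1]{GMM}.

\begin{lem}\label{one}
If $f_1,\dots,f_{n-2}\in(x)$ with $x\in S_1$, then $\pd_S(S/I)\le n$.
\end{lem}

\begin{proof}
Write $f_i=a_ix$ for $i\le n-2$. The ideal $I+(x)=(x,f_{n-1},f_n)$ is a complete intersection of height $3$, so $I:x=(a_1,\dots,a_{n-2},f_{n-1},f_n)$. A polynomial ring modulo two forms has projective dimension at most $2$, whence $\pd_S(S/(I:x))\le n$. Now use the exact sequence $0\to S/(I:x)\to S/I\to S/(I+(x))\to0$.
\end{proof}

\begin{lem}\label{three}
If $I\subseteq(x_1,x_2,x_3)$ with $x_j\in S_1$, then $\pd_S(S/I)\le 3n+1$.
\end{lem}

\begin{proof}
Write $f_i=\sum_j a_{ij}x_j$. By Proposition~\ref{flat}, we may assume that the $3n+3$ linear forms $x_j,a_{ij}$ satisfy at most one linear relation, up to a scalar. The $x_j$ are independent, so after renumbering the $f_i$ this relation, if there is one, involves some $a_{nj}$. Then $J=(f_1,\dots,f_{n-1})$ is radical by Lemma~\ref{generic}, and $J:f_n$ is the intersection of those minimal primes of $J$ that do not contain $f_n$. Thus both $J$ and $J:f_n$ can be written in $3n$ variables. The exact sequence $0\to S/(J:f_n)\to S/J\to S/I\to0$ gives the bound.
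\end{proof}

The remaining case is the heart of the proof. The $2\times n$ matrix of the forms $a_i,b_i$ below is the one studied in \cite[Section 4]{HMMS13}, and Step 1 is a crude substitute for its Kronecker normal form. Passing to a weight space, as in Step 2, is a familiar device from the invariant theory of tori; see \cite{Hochster72}.

\begin{lem}\label{two}
If $f_1,\dots,f_{n-1}\in(x,y)$ with $x,y\in S_1$, then $\pd_S(S/I)\le 3n+1$.
\end{lem}

\begin{proof}
Factoring out a linear form that is regular on $S/I$ preserves the height, the projective dimension, and the hypothesis. So we may assume that $\depth(S/I)=0$, that is, $\pd_S(S/I)=N:=\dim S$. Suppose for a contradiction that $N\ge3n+2$.

Put $q=f_n$ and $Q=(x,y,q)$. As $Q\supseteq I$, the sequence $q,x,y$ is regular. Write $f_i=b_ix-a_iy$ for $i<n$, and set $(a_n,b_n)=(x,y)$. Take new variables $u,v$ and put $\ell_i=b_iu-a_iv$. The syzygies of $x,y$ over $S/(q)$ are generated by the Koszul syzygy $\ell_n$, so $u\mapsto x$, $v\mapsto y$ gives an isomorphism of $S$-modules
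\[M:=(Su\oplus Sv)/\langle \ell_1,\dots,\ell_n,\,qu,\,qv\rangle\ \cong\ Q/I.\]
We will find a linear form that is regular on $M$. Since $\depth(S/Q)=N-3>0$, this will contradict $\depth(S/I)=0$.

Note that $q\in(a_1,b_1,\dots,a_n,b_n)$. Otherwise $q$ and a basis of the span of these linear forms would be a regular sequence, and Proposition~\ref{flat} would give $N\le 2n+1$.

\smallskip
\noindent\textbf{Step 1: Choosing coordinates.}
Consider the linear relations $\sum_i(\alpha_ia_i+\beta_ib_i)=0$ with $\alpha,\beta\in\kk^n$. If they form a space of dimension $\delta$, then all the vectors $\alpha$ and $\beta$ that occur span a subspace of $\kk^n$ of dimension $m\le2\delta$. Put $k=n-m$. After applying an invertible scalar matrix to the $\ell_i$, which changes neither $M$ nor the span of all the $a_i,b_i$, we may assume that no relation involves $a_1,b_1,\dots,a_k,b_k$. Hence
\[S=S'[a_1,b_1,\dots,a_k,b_k],\]
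where $S'$ is generated by $N-2k$ linear forms and contains the span $U$ of the $a_i,b_i$ with $i>k$. Moreover, $\dim U=2m-\delta\le 3m/2$. Write
\[q=q'+\sum_{i=1}^k(a_ic_i+b_id_i),\qquad q'\in U\cdot S'_1,\quad c_i,d_i\in S_1.\]
Then $q'\in\kk[V]$ for a subspace $V$ with $U\subseteq V\subseteq S'_1$ and $\dim V\le2\dim U\le3m$. Extend a basis $t_1,\dots,t_p$ of $V$ by $z_1,\dots,z_r$ to a basis of $S'_1$. Then
\[r\ \ge\ N-2k-3m\ \ge\ k+2.\]
The generators of $I$ are polynomials in the $t_j$ and the $a_i,b_i,c_i,d_i$ with $i\le k$. As $\pd_S(S/I)=N$, these forms span $S_1$. In other words,
\begin{equation}\label{span}
\text{the images of the $c_i,d_i$ in $S/(V,a_1,b_1,\dots,a_k,b_k)=\kk[z_1,\dots,z_r]$ span its linear forms.}
\end{equation}
In particular $2k\ge r\ge k+2$, so $k\ge2$.

\smallskip
\noindent\textbf{Step 2: The substitution.}
Let $B=S'[u,v,w_1,\dots,w_k]$, with new variables $w_i$, and define a map of $S'[u,v]$-algebras
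\[\psi\colon S[u,v]\longrightarrow B,\qquad a_i\mapsto uw_i,\quad b_i\mapsto vw_i\qquad(i\le k).\]
It kills $\ell_1,\dots,\ell_k$. The induced map $S[u,v]/(\ell_1,\dots,\ell_k)\to B$ becomes an isomorphism when $u$ is inverted, with inverse $w_i\mapsto a_i/u$. By Lemma~\ref{generic}, applied to $\ell_1,\dots,\ell_k$ with $(x_1,x_2)=(v,u)$, it is therefore injective on $(Su\oplus Sv)/\langle\ell_1,\dots,\ell_k\rangle$.

Give $u,v$ weight $1$, the $w_i$ weight $-1$, and $S'$ weight $0$. Inspecting monomials shows that the parts of $B$ of weights $0$ and $1$ are $\psi(S)$ and $\psi(Su\oplus Sv)$. Since the $\ell_i$ with $i>k$ have weight $1$ and $\psi(q)$ has weight $0$, the map $\psi$ identifies $M$ with the weight $1$ part of $B/\bb$, where
\[\bb=(\ell_{k+1},\dots,\ell_n,\ \psi(q)).\]
So it is enough to show that $z_r$ is regular on $B/\bb$.

\smallskip
\noindent\textbf{Step 3: Flatness.}
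We have
\[\psi(q)=q'+uF+vG,\qquad\text{where}\quad F=\sum_{i=1}^k w_i\psi(c_i),\quad G=\sum_{i=1}^k w_i\psi(d_i).\]
Thus the generators of $\bb$ lie in $A=\kk[t_1,\dots,t_p,u,v,F,G]$. We claim that
\begin{equation}\label{seq}
t_1,\dots,t_p,\ u,\ v,\ z_r,\ F,\ G
\end{equation}
is a regular sequence in $B$. Modulo the variables $t_1,\dots,t_p,u,v,z_r$, the last two elements become bilinear forms $\bar F=\sum w_i\bar c_i$ and $\bar G=\sum w_i\bar d_i$ in $w_1,\dots,w_k$ and $z_1,\dots,z_{r-1}$. By \eqref{span}, the $\bar c_i,\bar d_i$ span a space of dimension $r-1\ge k+1\ge3$. If $\bar F,\bar G$ were linearly dependent, this dimension would be at most $k$. If they were independent but had a common factor, each would be a linear form in the $w_i$ times a linear form in the $z_j$, and the dimension would be at most $2$. So they are nonzero and coprime, which proves the claim.

The sequence \eqref{seq} is homogeneous when $u,v,w_i$ have degree $1$ and the variables of $S'$ have degree $2$. By Proposition~\ref{flat}, $z_r$ is an indeterminate over $A$ and $B$ is free over $A[z_r]$. Since $\bb$ is extended from $A$, it follows that $z_r$ is regular on $B/\bb$.
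\end{proof}

\section{The Main Result}\label{SecMain}

Only the primes of multiplicity at least $5$ are left to consider.

\begin{thm}\label{main}
Let $S$ be a polynomial ring over an arbitrary field $\kk$. Every ideal $I\subseteq S$ of height $3$ generated by $n$ quadrics satisfies
\[\pd_S(S/I)\le 3n+1.\]
In particular, $\pd_S(S/I)\le\max\{3n+1,4n-10\}$.
\end{thm}

\begin{proof}
Extending the field preserves height and projective dimension, so let $\kk$ be algebraically closed. We may assume that the generators $f_1,\dots,f_n$ are linearly independent. We may also assume that $n\ge4$, since otherwise $I$ is a complete intersection. Let $\p\supseteq I$ be a prime of height $3$, and apply Lemma~\ref{types}. If $e(S/\p)\le4$, then either $I$ can be written in $n+7\le 3n+1$ variables, or one of Lemmas~\ref{one}, \ref{three}, and~\ref{two} applies. So assume that $e(S/\p)\ge5$, which forces $\p_1=0$.

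After changing generators, $C=(f_1,f_2,f_3)$ is a complete intersection of multiplicity $8$. The prime $\p$ is minimal over $C$, and $\p\ne C$ because $n\ge4$. If $C$ is extended from a subalgebra $T$ generated by at most $12$ linear forms, then so is $\p$. As $\p_1=0$, all quadrics of $\p$ then lie in $T$, and $\pd_S(S/I)\le12\le3n+1$. So assume that $C$ cannot be written in $12$ variables.

By Lemma~\ref{other}, $C$ has a minimal prime $\q$ with $e(S/\q)\le3$. Apply Lemma~\ref{types} to $C$ and any such $\q$. In case (ii), $C$ could be written in $10$ variables, and in case (i) with $s=3$ it could be written in $3+9=12$. So case (i) holds with $s=2$. This shows that $C$ has no minimal prime of multiplicity $1$, and that after changing the generators of $C$ we have $f_i=b_ix-a_iy$ for $i=1,2$, with $x,y,a_i,b_i\in S_1$ and $x\neq0$.

Put $\Delta=a_1b_2-a_2b_1$. Since $x\Delta=a_1f_2-a_2f_1\in\p$ and $x\notin\p$, the ideal
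\[D=(f_1,f_2,\Delta)=I_2\begin{pmatrix}x&a_1&a_2\\ y&b_1&b_2\end{pmatrix}\]
is contained in $\p$. It contains the regular sequence $f_1,f_2$, so by the Hilbert--Burch theorem $S/D$ is Cohen--Macaulay of codimension $2$ and multiplicity $3$. The ideal $D+(f_3)$ lies between $C$ and $\p$, so $S/(D+(f_3))$ is Cohen--Macaulay of codimension $3$ and multiplicity $6$. Its minimal primes are minimal over $C$, so none has multiplicity $1$. Lemma~\ref{other} now forces $\p=D+(f_3)$. Thus $\p$ is generated by four quadrics. As $n\ge4$, we conclude that $I=\p$ and $\pd_S(S/I)=3$.
\end{proof}

Theorem~\ref{main} agrees with the bound of \cite{GMM} for $n\le11$ and improves it for $n\ge12$. By the examples of \cite{M1}, the coefficient of $n$ cannot be lowered. The constant term $-6$ predicted by Conjecture~\ref{conj} is not reached by this argument.

\end{document}
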